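\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\One}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A Gamma Integral Approach to\\ Recurrence and Transience of Stable-like Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of B\"ottcher's criterion for a stable-like process on the line whose index equals $\alpha$ near $-\infty$ and $\beta$ near $+\infty$: it is transient for $\alpha+\beta<2$ and recurrent for $\alpha+\beta\geq 2$. By Euler's Gamma integral the generator acts on complex powers by shifting the exponent. This reduces the criterion to the sign of one cosine, and the critical case needs no separate argument.

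The same identity describes the behavior at a point where the index jumps. In particular it gives the point recurrence of symmetric $\alpha$-stable processes with $\alpha>1$.
\end{abstract}

\section{Introduction}

A symmetric $\alpha$-stable process on $\R$ is recurrent exactly when $\alpha\geq 1$, as one reads off from its characteristic function (see Sato \cite{Sato}). For a stable-like process, with generator $-(-\Delta)^{a(x)/2}$ (see Bass \cite{Bass}), the characteristic function is not explicit. B\"ottcher \cite[Cor.~5.5]{Boe} found that if $a=\alpha$ near $-\infty$ and $a=\beta$ near $+\infty$, then the process is Harris recurrent for $\alpha+\beta\geq2$ and transient otherwise. His proof studies the chain of overshoots of an auxiliary process whose index is a step function, using Ray's overshoot distribution. The result is then transferred by the Meyn--Tweedie theory of $T$-models. The auxiliary process is assumed to exist and to be an irreducible $T$-model; for the existence problem see \cite{IW}.

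Criteria of this kind for random walks go back to Kemperman \cite{Kem} and Rogozin and Foss \cite{RF}, and Sandri\'c \cite{San14} deduced a version for chains from B\"ottcher's theorem. Foster--Lyapunov functions \cite{MT3} were applied to stable-like processes by Sandri\'c \cite{San13}. His functions are even, and they cover the cases $\alpha,\beta>1$ and $\alpha,\beta<1$. The closest work to ours is by Menshikov, Petritis and Wade \cite{MPW}, who obtain the full criterion in discrete time. The idea of weighting a Lyapunov function differently on the two half-lines is taken from there. Their drift computations involve hypergeometric functions, and their critical case requires further estimates.

Here we use the real parts of $e^{i\varphi}(\rho-ix)^{-p}$ and $e^{i\varphi}\log(\rho-ix)$, where the angle $\varphi$ does the weighting. Two things make the proof short. First, these functions are smooth and their drift is given exactly, at every point, by an elementary formula. Secondly, for $\alpha+\beta\geq2$ the drift of the logarithm is at most a multiple of the rate of jumping into any given set of positive measure. Only one such jump can occur up to the entrance time of the set, so the accumulated drift is bounded and the set must be hit. We need no overshoots, auxiliary process, petite sets or dichotomy theorem.

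Section \ref{setting} contains the definitions and the count of jumps. In Section \ref{powers} we compute the drift and treat the two regimes, and in Section \ref{harris} we deduce the criterion (Theorem \ref{main}). Section \ref{points} is a supplement which recovers the results of \cite{Boe} on a step index and on stable processes.

\section{Recurrence, Transience and Jumps}\label{setting}

Throughout, $(X_t)_{t\geq0}$ is a real valued, time homogeneous strong Markov process with c\`adl\`ag paths, on a filtration satisfying the usual conditions. Sets are Borel, $\lambda$ is Lebesgue measure, and
$$\tau_A:=\inf\{t\geq0\ |\ X_t\in A\},\qquad T_A:=\int_0^\infty\One_A(X_t)\,dt.$$
The following notions are those used in \cite{Boe}.

\begin{Def}
The process is
\begin{itemize}
\item \textbf{$\lambda$-irreducible} if $\E_xT_A>0$ for all $x$ whenever $\lambda(A)>0$,
\item \textbf{Harris recurrent} if $\Prob_x(T_A=\infty)=1$ for all $x$ whenever $\lambda(A)>0$,
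\item \textbf{transient} if $\R$ is a countable union of sets $A_j$ with $\sup_x\E_xT_{A_j}<\infty$.
\end{itemize}
\end{Def}

Let $a:\R\to[a_*,a^*]\subset(0,2)$ be measurable. We call the process \textbf{stable-like with index $a$} if for all $x,\xi\in\R$
\begin{equation}\label{mart}
e^{i\xi X_t}+\int_0^t|\xi|^{a(X_u)}e^{i\xi X_u}\,du\quad\text{is a $\Prob_x$-martingale.}
\end{equation}
This is the martingale problem for the symbol $|\xi|^{a(x)}$, tested on exponentials. It holds for the processes constructed in \cite{Bass}.

By \cite[Thm.~II.2.42]{JS}, condition \eqref{mart} says that $(X_t)_{t\geq 0}$ is a semimartingale whose characteristics are given by the L\'evy triplet of the symbol. In particular, for every set $B$ and stopping time $\sigma$,
\begin{equation}\label{jumps}
\E_x\,\#\{0<u\leq\sigma\ |\ X_u\neq X_{u-},\ X_u\in B\}
=\E_x\int_0^\sigma\!\!\int_B\frac{c(X_u)}{|y-X_u|^{1+a(X_u)}}\,dy\,du,
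\end{equation}
where $c=\pi^{-1}\Gamma(1+a)\sin(\pi a/2)$ is bounded away from zero.

\begin{Lem}\label{onejump}
Let $(X_t)_{t\geq0}$ be stable-like with index $a$, and put $w(x):=(1+|x|)^{-1-a(x)}$. If $B$ is compact and $\lambda(B)>0$, then for all $x$
$$\E_x\int_0^{\tau_B}w(X_u)\,du<\infty.$$
\end{Lem}
\begin{proof}
For $\sigma=\tau_B$ the left side of \eqref{jumps} is at most $1$. If $B\subset[-k,k]$ with $k\geq1$, the inner integral on the right is at least $(\inf c)\,k^{-3}\lambda(B)\,w(X_u)$.
\end{proof}

\section{Complex Powers and Stable-like Processes}\label{powers}

In this section the process is stable-like, and for some $R>0$ and $\alpha,\beta\in(0,2)$
\begin{equation}\label{index}
a(x)=\alpha\ \text{ for } x<-R,\qquad a(x)=\beta\ \text{ for } x>R.
\end{equation}
Put
$$\varphi:=(\alpha-\beta)\frac\pi4,\qquad s:=1-\frac{\alpha+\beta}{2}.$$
Then $|\varphi|<\frac\pi2$, and the two numbers are chosen so that
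\begin{equation}\label{angles}
\varphi+(s+\beta)\frac\pi2=\frac\pi2,\qquad \varphi-(s+\alpha)\frac\pi2=-\frac\pi2.
\end{equation}

On the half-plane $\Re z>0$ let $F_p(z):=\Gamma(p)z^{-p}$ for $p>-1$, $p\neq0$, and let $F_0(z):=-\log z$. For a parameter $\rho>0$ our test functions are
$$f_p(x):=\Re\big(e^{i\varphi}F_p(\rho-ix)\big).$$
With $r=r(x):=\sqrt{\rho^2+x^2}$ and $\theta=\theta(x):=\arctan(x/\rho)$ they read
\begin{equation}\label{polar}
f_p=\Gamma(p)\,r^{-p}\cos(\varphi+p\theta)\quad(p\neq0),\qquad
f_0=-\cos\varphi\,\log r-\theta\sin\varphi .
\end{equation}
The next lemma is Liouville's classical way of differentiating a power to fractional order, applied along the process. The main theorem uses it only for $p\geq0$.

\begin{Lem}\label{shift}
For $p>-a_*/2$ and every bounded stopping time $\sigma$,
$$\E_xf_p(X_\sigma)=f_p(x)-\E_x\int_0^\sigma f_{p+a(X_u)}(X_u)\,du.$$
\end{Lem}
\begin{proof}
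The Gamma integral states that $F_q(z)=\int_0^\infty\xi^{q-1}e^{-\xi z}\,d\xi$ for $q>0$. Since $F_p'=-F_{p+1}$, integration from $z'$ to $z$ gives
$$F_p(z)-F_p(z')=\int_0^\infty\xi^{p-1}\big(e^{-\xi z}-e^{-\xi z'}\big)\,d\xi\qquad(p>-1).$$
Optional stopping in \eqref{mart} yields, for $\xi>0$,
\begin{equation}\label{stopped}
\E_x\big(e^{i\xi X_\sigma}-e^{i\xi x}\big)=-\E_x\int_0^\sigma\xi^{a(X_u)}e^{i\xi X_u}\,du.
\end{equation}
Multiply by $e^{i\varphi}\xi^{p-1}e^{-\rho\xi}$, integrate over $\xi>0$ and take real parts. This gives the claim by Fubini's theorem. That theorem applies on the right because $p+a_*>0$. It applies on the left because $p+a_*/2>0$ and, by \eqref{stopped},
\[
\big(\E_x|e^{i\xi X_\sigma}-e^{i\xi x}|\big)^2\leq2\Re\E_x\big(1-e^{i\xi(X_\sigma-x)}\big)\leq2\xi^{a_*}\E_x\sigma\qquad(0<\xi\leq1).\qedhere
\]
\end{proof}

We apply this once with $p=s$ and once with $p=0$.

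\begin{Pro}\label{trans}
If $\alpha+\beta<2$, then $\sup_x\E_xT_K<\infty$ for every compact set $K$.
\end{Pro}
\begin{proof}
Here $0<s<1$, so $f_s$ is bounded. Choose $\rho$ with $|\varphi|+3R/\rho<\frac\pi2$ and consider the angle
$$\varphi+(s+a(x))\,\theta(x).$$
For $|x|\leq R$ it differs from $\varphi$ by at most $3R/\rho$. By \eqref{angles} it lies in $(\varphi,\frac\pi2)$ for $x>R$ and in $(-\frac\pi2,\varphi)$ for $x<-R$, and it approaches $\pm\frac\pi2$ only as $x\to\pm\infty$. Hence, by \eqref{polar}, $h(x):=f_{s+a(x)}(x)$ is positive on $\R$ and $\inf_Kh>0$. Lemma \ref{shift} with $\sigma=t\uparrow\infty$ gives
\[
\big(\inf\nolimits_Kh\big)\,\E_xT_K\leq\E_x\int_0^\infty h(X_u)\,du\leq2\|f_s\|_\infty.\qedhere
\]
\end{proof}

\begin{Pro}\label{hit}
If $\alpha+\beta\geq2$, then $\Prob_x(\tau_B<\infty)=1$ for all $x$ whenever $\lambda(B)>0$.
\end{Pro}
\begin{proof}
Passing to a subset, we may assume that $B$ is compact. Take $\rho=1$. For $\pm x>R$,
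$$\varphi+a(x)\theta(x)=\pm\Big((\alpha+\beta)\frac\pi4-a(x)\arctan\frac1{|x|}\Big).$$
Since $\cos\big((\alpha+\beta)\frac\pi4\big)\leq0$, the cosine of this angle is at most $2/|x|$. So \eqref{polar} shows that, for some constant $C$,
$$f_{a(x)}(x)\leq Cw(x)\quad\text{for all }x\in\R$$
(on $[-R,R]$ the left side is bounded and $\inf w>0$). The function $V:=2-f_0$ is positive, and it tends to infinity as $|x|\to\infty$ because $\cos\varphi>0$. By Lemmas \ref{shift} and \ref{onejump},
$$\E_xV(X_{t\wedge\tau_B})\leq V(x)+C\,\E_x\int_0^{\tau_B}w(X_u)\,du=:M<\infty.$$
Markov's inequality now gives, for all $t,n>0$,
$$\Prob_x(\tau_B=\infty)\leq\frac Mn+\Prob_x\big(\tau_B>t,\ V(X_t)\leq n\big).$$
On the compact set $\{V\leq n\}$ we have $\inf w>0$. By Lemma \ref{onejump} the last term is therefore integrable over $t\in(0,\infty)$, so its infimum over $t$ is zero. Thus $\Prob_x(\tau_B=\infty)\leq M/n$ for every $n$.
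\end{proof}

\section{Recurrence and Transience of Stable-like Processes}\label{harris}

It remains to pass from entrance times to occupation times. This step is standard (compare \cite{KM,MT}), and we include a direct proof.

\begin{Lem}\label{occupation}
Suppose that $\Prob_x(\tau_B<\infty)=1$ for all $x$ whenever $\lambda(B)>0$. If $\lambda\{x\ |\ \E_xT_A>0\}>0$, then $\Prob_x(T_A=\infty)=1$ for all $x$.
\end{Lem}
\begin{proof}
The function $g(x):=\E_xe^{-T_A}$ is less than $1$ on a set of positive measure. So there are $m<1$ and a compact set $B$ with $\lambda(B)>0$ on which $g\leq m$. The strong Markov property gives $g(x)\leq\E_xg(X_{\tau_B})\leq m$ for every $x$. Consequently
$$g(x)=\E_x\Big(e^{-\int_0^t\One_A(X_u)du}\,g(X_t)\Big)\leq m\,\E_xe^{-\int_0^t\One_A(X_u)du}\xrightarrow{t\to\infty}m\,g(x),$$
and $g=0$.
\end{proof}

\begin{Thm}\label{main}
Let $(X_t)_{t\geq0}$ be a stable-like process whose index satisfies \eqref{index}.
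\begin{enumerate}[\upshape i)]
\item It is transient if and only if $\alpha+\beta<2$. Otherwise it almost surely enters each set of positive Lebesgue measure, from every starting point.
\item If it is $\lambda$-irreducible (see Remark \ref{irreducible}), it is Harris recurrent if and only if $\alpha+\beta\geq2$.
\end{enumerate}
\end{Thm}
\begin{proof}
For $\alpha+\beta<2$, Proposition \ref{trans} shows that the process is transient and not Harris recurrent.

Let $\alpha+\beta\geq2$. By Proposition \ref{hit}, Lemma \ref{occupation} applies, and for a $\lambda$-irreducible process its conclusion is Harris recurrence. In any case, if $\R=\bigcup_jA_j$, then the sets $\{x\ |\ \E_xT_{A_j}>0\}$ also cover $\R$, so one of them has positive measure. For this $j$ the lemma gives $T_{A_j}=\infty$ almost surely. Hence the process is not transient.
\end{proof}

\begin{Rem}\label{irreducible}
By definition $\lambda$-irreducibility is necessary for Harris recurrence. It is a background property, unrelated to the value of $\alpha+\beta$. If $a$ is uniformly H\"older continuous, then the stable-like process is unique in law \cite{Bass} and has a strictly positive transition density \cite{CCW}, so it is $\lambda$-irreducible. The proof of \cite[Cor.~5.5]{Boe} takes $\lambda$-irreducibility from the literature in the same way, citing \cite{Neg}. Thus Theorem \ref{main} contains that result, without its assumption on the auxiliary process and without use of the Feller property.
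\end{Rem}

\section{Step Indices and $\alpha$-stable Processes}\label{points}

Now let $a=\alpha$ on $(-\infty,b)$ and $a=\beta$ on $[b,\infty)$, and write $\tau_\eps:=\tau_{[b-\eps,b+\eps]}$. As in \cite[Thm.~5.2]{Boe} we leave the behavior at $b$ unspecified, and only ask that
\begin{equation}\label{local}
\text{the process in \eqref{mart}, stopped at $\tau_\eps$, is a $\Prob_x$-martingale for all $x,\xi\in\R$ and $\eps>0$.}
\end{equation}
This holds if, as in \cite{Boe}, the process moves on each open half-line as the corresponding stable process until it leaves it. To see this, apply the strong Markov property at the successive crossings of $b$. Only finitely many of them precede $t\wedge\tau_\eps$, since each is a jump of size at least $\eps$.

\begin{Thm}\label{step}
Assume \eqref{local} and that the paths are almost surely unbounded. Then the following hold almost surely, for every starting point.
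\begin{enumerate}[\upshape i)]
\item If $\alpha+\beta>2$, then $X_{t-}=b$ for arbitrarily large $t$. If the process is quasi left continuous, then also $X_t=b$ for arbitrarily large $t$.
\item If $\alpha+\beta\geq2$, then $\liminf_{t\to\infty}|X_t-b|=0$.
\item If $\alpha+\beta<2$, then $\lim_{t\to\infty}|X_t-b|=\infty$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $b=0$ and $a_*=\alpha\wedge\beta$. Formula \eqref{jumps} and Lemma \ref{shift} remain valid for $\sigma\leq\tau_\eps$, since they then involve only the stopped process. So the proof of Proposition \ref{hit} applies to $B=[-\eps,\eps]$, and the Markov property at integer times gives ii).

Now let $s\neq0$. We have
$$s+\frac{a_*}2=1-\frac{\alpha\vee\beta}2>0,\qquad|\varphi|+|s|\frac\pi2=\frac\pi2\big(|\alpha-1|\vee|\beta-1|\big)<\frac\pi2.$$
Hence Lemma \ref{shift} applies with $p=s$, and $\kappa r^{-s}\leq f_s/\Gamma(s)\leq r^{-s}$ for some $\kappa>0$ independent of $\rho$. By \eqref{angles} and \eqref{polar}, $f_{s+a(y)}(y)\to0$ uniformly in $|y|>\eps$ as $\rho\downarrow0$. Fatou's lemma therefore gives
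\begin{equation}\label{moment}
\kappa\,\E_x|X_\sigma|^{-s}\leq|x|^{-s}\qquad\text{for $x\neq0$ and bounded stopping times $\sigma\leq\tau_\eps$.}
\end{equation}
The times $\eta_n:=\inf\{t\geq0\ |\ |X_t|\geq n\}$ are almost surely finite and tend to infinity.

If $s>0$, then \eqref{moment} with $\sigma=t\wedge\tau_\eps$ yields $\kappa\,\Prob_x(\tau_\eps<\infty)\leq(\eps/|x|)^s$. So a visit to $[-\eps,\eps]$ after $\eta_n$ has probability at most $\kappa^{-1}(\eps/n)^s$, which tends to zero as $n\to\infty$. As $\eps$ can be arbitrarily large, iii) follows.

If $s<0$ and $x\neq0$, then \eqref{moment} with $\sigma=t\wedge\tau_\eps\wedge\eta_n$ yields $\kappa\,\Prob_x(\eta_n<\tau_\eps)\leq(|x|/n)^{|s|}$. Letting $\eps\downarrow0$ and then $n\to\infty$ shows that $\tau:=\lim_{\eps\downarrow0}\tau_\eps$ is almost surely finite. It is positive by right continuity. If $\tau_\eps<\tau$ for all $\eps$, then $X_{\tau-}=0$, since $|X_{\tau_\eps}|\leq\eps$. Otherwise $\tau=\tau_\eps$ for all small $\eps$, and $X_\tau=0$. By \eqref{jumps} with $B=\{0\}$ this almost surely does not happen by a jump, so again $X_{\tau-}=0$. Under quasi left continuity also $X_\tau=\lim_{\eps\downarrow0}X_{\tau_\eps}=0$. Restarting at the times $\eta_n$ proves i).
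\end{proof}

\begin{Rem}
Part ii) is local recurrence in the terminology of \cite{Boe}. The statement of \cite[Thm.~5.2~ii)]{Boe} omits the word ``locally'', but local recurrence is what is proved there. Returns to the point itself can fail for $\alpha+\beta=2$, as the Cauchy process shows.
\end{Rem}

Finally we recover the classical classification \cite{Sato}.

\begin{Cor}
A symmetric $\alpha$-stable L\'evy process on $\R$, $0<\alpha<2$, is transient for $\alpha<1$, Harris recurrent for $\alpha\geq1$ and point recurrent for $\alpha>1$.
\end{Cor}
\begin{proof}
The process has positive transition densities, so Theorem \ref{main} with $\beta=\alpha$ gives the first two claims. It is quasi left continuous, and for $\alpha>1$ its paths are unbounded by Proposition \ref{hit}. Thus Theorem \ref{step} i) applies to every $b$.
\end{proof}

\end{document}
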